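\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OO}{\mathcal O}
\newcommand{\sol}{\mathcal S}
\newcommand{\drawing}{\mathcal G}

\title{Extending Simple Drawings in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is simple if any two edges have at most one point in common. Ganian, Hamm, Klute, Parada and Vogtenhuber showed that inserting $k$ edges into a connected simple drawing, keeping it simple and creating at most $\ell$ crossings, is fixed-parameter tractable in $k+\ell$. They asked whether $\ell$ alone suffices.

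We show that it does, with a deterministic algorithm that runs in time $2^{\OO(\ell)}n^{\OO(1)}$ for any number of added edges. The dependence on $\ell$ is optimal under the exponential time hypothesis. The algorithm also inserts vertices and respects an individual crossing budget for each added edge. The initial drawing may be disconnected, provided that the added edges connect it. Without any connectivity assumption, and with budgets on the old edges as well, we obtain the running time $2^{\OO(k+\ell)}n^{\OO(1)}$.
\end{abstract}

\section{Introduction}

Drawing extension problems ask to complete a drawing of a graph without changing the part that is already drawn. Whether this can be done without crossings is decidable in linear time~\cite{Angelini}. Minimizing the number of new crossings is NP-hard, but fixed-parameter tractable in that number~\cite{HH}.

The task changes considerably if the drawing has to stay \emph{simple}, meaning that two edges share at most one point, which is a common endpoint or a proper crossing. Now even the insertion of one edge is NP-hard~\cite{Arroyo}. Ganian, Hamm, Klute, Parada and Vogtenhuber~\cite{GHKPV} proved that inserting $k$ edges into a connected simple drawing, with at most $\ell_i$ crossings on the $i$th edge, is fixed-parameter tractable in $k+\max_i\ell_i$. They raised three questions: whether the total number of new crossings suffices as a parameter, whether the drawing may be disconnected, and whether vertices may be added. Hamm and Hlin\v en\'y~\cite[Theorem~1.4]{HH} removed the connectivity requirement, but kept $k$ as a parameter. Both results rest on Courcelle's theorem, and a single-exponential algorithm was known only for $k=1$~\cite{GHKPV}.

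\smallskip\noindent\textbf{Contribution.}\quad
We study the following problem. The edges of $G$ are called \emph{old}, and the other $k$ edges of $G'$ are called \emph{added}. A crossing is \emph{new} if it involves an added edge. The drawing is given by its planarization $\drawing^\times$, and $n$ is the size of the input.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textsc{Budgeted Simple Extension}\\[2pt]
\begin{tabular}{lp{0.82\textwidth}}
Input: & A simple graph $G'$, a simple drawing $\drawing$ of a subgraph $G$, an integer $\ell$, and a budget $b(e)\ge 0$ for each $e\in E(G')$.\\
Question: & Does $\drawing$ extend to a simple drawing of $G'$ with at most $\ell$ new crossings in total and at most $b(e)$ new crossings on each edge $e$?
\end{tabular}
\end{minipage}}
\end{center}

An instance is \emph{connected} if $\drawing^\times$ forms a connected graph together with the added vertices and edges. The old edges are \emph{unrestricted} if their budgets are at least $\ell$. Our main result, Theorem~\ref{thm:main}, solves connected instances with unrestricted old edges in time
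\[2^{\OO(\ell)}\cdot n^{\OO(1)},\]
however many vertices and edges are added. This settles the first question of~\cite{GHKPV}. It also solves the problem in the main theorem of that paper in time $2^{\OO(\ell_1+\dots+\ell_k)}n^{\OO(1)}$.

Theorem~\ref{thm:few} solves \emph{all} instances in time $2^{\OO(k+\ell)}n^{\OO(1)}$. For $k$ added edges with at most $c\ge1$ crossings each, the setting of Hamm and Hlin\v en\'y, this is $2^{\OO(kc)}n^{\OO(1)}$. The same bound holds if the whole drawing must be simple and $c$-plane.

Under the exponential time hypothesis~\cite{IPZ}, neither exponent can be made sublinear. As observed in~\cite{GHKPV}, the reduction of Arroyo et al.~\cite{Arroyo} excludes time $2^{o(\ell)}n^{\OO(1)}$ already for $k=1$.\footnote{The ends of the added edge are isolated in that reduction. To obtain connected instances, try all ways of attaching one of them by an old edge that crosses a single segment on the boundary of its cell.}

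\smallskip\noindent\textbf{Proof Overview.}\quad
We use iterative compression~\cite{RSV}, so we always have a drawing with few crossings of all edges but one. We call it the reference.
\begin{enumerate}
\item If the reference has treewidth $\OO(\ell)$, we decompose it into pieces with $\OO(\ell)$ boundary vertices each. The boundary of a piece lies in a subgraph of bounded degree with only $\OO(\sqrt\ell)$ components (Section~\ref{sec:panels}).
\item A solution can look very different from the reference. We show that nevertheless, in some solution, every piece meets the rest of the drawing in only $\OO(\ell)$ angles (Section~\ref{sec:seams}).
\item Such an interface can be described with $\OO(\ell)$ bits, which yields a dynamic program (Section~\ref{sec:dp}). Listing the names of its vertices would take $\ell\log\ell$ bits, so we recover the names by walking along the subgraph from Step~1. Simplicity is enforced by a separate small hash function for each crossed added edge.
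\item If the treewidth is larger, we run the dynamic program on parts of the graph to find an edge that can be deleted or contracted (Section~\ref{sec:rings}).
\end{enumerate}

\noindent\textbf{Related Work.}\quad
Reducing the treewidth by making edges in a flat grid uncrossable goes back to Grohe~\cite{Grohe}. Hamm and Hlin\v en\'y~\cite{HH} showed that for partial drawings one must track whether such a region is mirrored. For the ordinary crossing number, the case of an empty $\drawing$, Lokshtanov et al.~\cite{Lok} obtained time $2^{\OO(\ell\log\ell)}n$ by treewidth reduction and dynamic programming. General frameworks for crossing problems appear in~\cite{CH,HKP,MR}. The one that admits predrawn parts~\cite{HKP} uses Courcelle's theorem.

Our local description of extensions adapts the colored angles of Fink, Rutter and Sandhya~\cite{FRS}, which build on~\cite{Angelini}. Indexing a table by the way a separator runs through the solution is the idea of Dorn's embedded dynamic programming~\cite{Dorn}. Our use of hashing is a form of color-coding~\cite{AYZ}.

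\section{Preliminaries}

Graphs other than $G'$ may have loops and parallel edges. We embed graphs in the oriented sphere, up to orientation-preserving homeomorphism. This loses nothing, since an extension can be perturbed to avoid the point at infinity. An embedding is determined by its rotation system and the partition of its facial walks into faces. It is also determined by its rotation system and the position (left or right) of every vertex with respect to every directed cycle.

An edge has two \emph{ends}, and each end has a left and a right \emph{side}. In a plane graph, two sides that face each other at a vertex form an \emph{angle}. The \emph{radial graph} of a connected plane graph has a node for each vertex and each face, and an edge for each angle. Its faces are called \emph{tiles}. Each edge of the graph lies in its own tile, a quadrangle whose boundary corresponds to the four sides of the edge.

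\smallskip\noindent\textbf{Planar Graphs.}\quad
We use the following results. All algorithms in this list take polynomial time.
\begin{itemize}
\item[(F1)] Given a planar graph and $t$, one can find a $t\times t$ wall or conclude that the treewidth is $\OO(t)$~\cite{GT,RST}. Conversely, if a graph has two families of $t$ disjoint paths or cycles, and each member of one meets each member of the other, then its treewidth is at least $t-1$.
\item[(F2)] One can order the $t$ vertices of a planar graph so that in each prefix only $\OO(\sqrt t)$ vertices have neighbors outside the prefix~\cite{Bod,LT}.
\item[(F3)] A plane graph with at most $t$ vertices and edges can be encoded with $\OO(t)$ bits and decoded again~\cite{Turan}. For a disconnected graph, first add marked edges that connect it.
\item[(F4)] For any $t\ge2$, one can partition the edges of a planar graph into $t$ classes so that contracting any one class leaves treewidth $\OO(t)$~\cite{Klein}.
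\item[(F5)] One can extend an embedding of a subgraph to an embedding of the whole graph, or decide that this is impossible~\cite{Angelini}.
\end{itemize}

\noindent\textbf{Hashing and Isomorphism.}\quad
A family of functions $U\to[t]$ is \emph{perfect} if every subset of $U$ of size at most $t$ is mapped injectively by some member. A perfect family of size $2^{\OO(t)}\log|U|$ can be computed in time $2^{\OO(t)}|U|^{\OO(1)}$~\cite{NSS}. For a prime $q$ and a set of at most $t$ residues modulo $q$, the map $x\mapsto(ax\bmod q)\bmod 2t^2$ is injective on the set for at least half of all $a\in[q-1]$~\cite{FKS}. Isomorphisms of labeled graphs can be found in quasi-polynomial time~\cite{Babai}.

\smallskip\noindent\textbf{Problem Definition and Terminology.}\quad
A \emph{partially drawn graph} is a graph $H$ with an embedded subgraph $\Phi$. The vertices and edges of $\Phi$ are \emph{fixed}, and the others are \emph{free}. Every edge of $H$ is of one of three types:
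\begin{itemize}
\item it is \emph{locked}, and may not be crossed;
\item it is a \emph{link}, an auxiliary free edge that is needed only in Section~\ref{sec:few}; or
\item it has an \emph{owner} in $E(G')$. Fixed edges are owned by old edges and free edges by added edges, and an added edge owns at most one edge.
\end{itemize}
The input defines such a graph with $\Phi=\drawing^\times$ and without locked edges or links.

A \emph{layout} of $H$ is obtained as follows. Subdivide some unlocked edges. Identify the subdivision vertices in pairs, where each pair has a member on a free edge. Then embed the resulting graph so that $\Phi$ is embedded as prescribed. We call an identified pair a \emph{crossing} and its two members \emph{strands}, even if the two edges only touch there. Two layouts have \emph{the same crossings} if they use the same subdivisions and identifications.

A crossing \emph{counts} if neither strand lies on a link, and the \emph{cost} of a layout is the number of crossings that count. A layout is a \emph{solution} if these crossings satisfy three conditions:
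\begin{itemize}
\item the two owners at a crossing have no common endpoint;
\item no two crossings have the same pair of owners; and
\item each $g\in E(G')$ is an owner in at most $b(g)$ crossings.
\end{itemize}
Touchings can be removed by perturbing a free edge. Hence the input is a yes-instance exactly if it has a solution of cost at most $\ell$. Restricting a solution to a subgraph gives a solution.

\begin{observation}\label{obs:contract}
Let $e$ be a locked fixed edge whose endpoints are distinct and incident only with fixed edges. Then $H$ and $H/e$ have solutions with the same crossings.
\end{observation}

Indeed, the rotation at the merged vertex is completely prescribed, so the vertex can be split again.

A \emph{reference} for $H$ is a connected layout $\Pi$ of $H$, or of $H-e_0$ for a single edge $e_0$. Endpoints of $e_0$ that become isolated are omitted, and $\Pi$ may cross locked edges. A \emph{probe} prescribes the cyclic order of three ends at one vertex of $H$.

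\section{Panels}\label{sec:panels}

Throughout Sections~\ref{sec:panels}--\ref{sec:dp}, $H$ has no isolated vertices, and we are given a reference $\Pi$ with at most $p$ crossings and treewidth at most $p$. We may also be given one probe, which all solutions must then obey.

We subdivide the edges of $H$ at the crossings of $\Pi$, and we subdivide the loops of $\Pi$. In each subdivided edge we lock all parts but one, which does not affect the solutions. Now $\Pi$ is loopless and $E(\Pi)=E(H)\setminus\{e_0\}$.

\subsection{Local Equations}

We first express the prescribed embedding by local conditions. The angles of $\Phi$ are called \emph{corners}, and the corners and faces of $\Phi$ are our \emph{constants}.

Let $\hat H$ be a connected plane graph that arises from $H$ by subdivisions and identifications as above. Each side in $\hat H$ gets a \emph{face variable}. Each side at a vertex of $H$ that has a fixed edge also gets a \emph{corner variable}. We impose the following equations.
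\begin{itemize}
\item[(E1)] The two sides of an angle have the same values.
\item[(E2)] On a fixed edge, each variable equals the face or corner that $\Phi$ prescribes for its side. At an isolated vertex of $\Phi$, the face variables equal the face containing that vertex.
\item[(E3)] On a free edge of $\hat H$, the four face variables are equal, and so are the two corner variables of each end.
\end{itemize}

\begin{lemma}\label{lem:local}
$\hat H$ is a layout if and only if the equations can be satisfied with distinct constants regarded as distinct values.
\end{lemma}
\begin{proof}
In a layout, give each side the face and the corner in which it lies.

Conversely, suppose that the equations hold. The corner variables force each fixed end to be followed, among the fixed ends, by the prescribed one. So $\Phi$ has the prescribed facial walks, where isolated vertices count as trivial walks. Consider a face of $\Phi$ as embedded in $\hat H$. Since $\hat H$ is connected, the boundary walks of this face are linked to one another by paths of free edges inside it. Face values propagate along these paths, so all these walks belong to the same prescribed face. Thus the partition of the walks into faces refines the prescribed partition. By Euler's formula both have the same number of classes, so they coincide.
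\end{proof}

A set $R\subseteq E(H)$ \emph{uses} the constants that occur in (E2) for the sides of its edges. A constant is \emph{shared} for $R$ if both $R$ and $E(H)\setminus R$ use it. A \emph{seam} of $R$ in a layout is an angle between an end from $R$ and an end not from $R$.

\begin{definition}
A set $R\subseteq E(H)$ is \emph{tame} if it has $\OO(p)$ shared constants and there is a set $N$ of $\OO(p)$ vertices such that
\begin{itemize}
\item $N$ contains every vertex incident with both $R$ and $E(H)\setminus R$, and a vertex on the boundary of every shared face; and
\item $N$ lies in a subgraph of $H$ with maximum degree $\OO(1)$ and $\OO(\sqrt p)$ components.
\end{itemize}
\end{definition}

\subsection{Finding Tame Sets}

\begin{lemma}\label{lem:panels}
In polynomial time, $E(H)$ can be split recursively into two parts, down to single edges, so that all sets that occur are tame. The witnesses of tameness can be computed as well.
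\end{lemma}
\begin{proof}
We grow a connected subgraph $\Gamma$ of the radial graph of $\Pi$, starting from the boundary of one tile. The faces of $\Gamma$ are called \emph{panels}, and we identify a panel with the set of edges whose tiles it contains. The \emph{perimeter} $|\Delta|$ of a panel $\Delta$ is the length of its boundary walk, which is even. A \emph{position} is an occurrence of a node on this walk.

We use two operations on a panel $\Delta$ with at least two tiles.
\begin{itemize}
\item \emph{Cutting} adds a \emph{shortcut} to $\Gamma$. This is a radial path, possibly closed, that joins two positions through the interior of $\Delta$ and is shorter than both parts of the boundary walk between them. Both new panels have smaller perimeter than $\Delta$.
\item \emph{Peeling} adds to $\Gamma$ the boundary of a tile of $\Delta$ that has a face node on $\Gamma$. The new panels other than this tile have total perimeter at most $|\Delta|+4$.
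\end{itemize}
As $\Pi$ is loopless, neither operation turns a vertex of $\Pi$ into a cut node of $\Gamma$. Hence a vertex has at most one position on each panel.

\emph{Tidying.} Call a tile \emph{special} if its edge is incident with a crossing of $\Pi$. There are at most $4p$ special tiles. A panel is \emph{tidy} if it has only one tile, or if it has no shortcut of length at most two and no special tile that can be peeled. Give weight zero to panels with one tile, and weight
\[\max(|\Delta|-5,0)+5\cdot(\text{number of special tiles in }\Delta)\]
to all others. A shortcut of length one yields perimeters of at least $4$ that sum to $|\Delta|+2$. One of length two yields perimeters of at least $6$ that sum to $|\Delta|+4$. In both cases the total weight drops, and it also drops when a special tile is peeled. So a panel of weight $w$ is split into tidy panels of weight at most $w$ by at most $w$ operations.

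\emph{The recursion.} We begin by tidying the initial panels. Now let $\Delta$ be a tidy panel with at least two tiles. If it has a shortcut of any length, we cut along it and tidy the results. No new panel is heavier than $\Delta$.

If there is no shortcut, then $|\Delta|=\OO(p)$, by an argument of Alon, Seymour and Thomas~\cite{AST}. Divide the boundary into four nearly equal arcs. Radial paths in $\Delta$ between opposite arcs have length at least $\lfloor|\Delta|/4\rfloor$. By the planar form of Menger's theorem, each pair of opposite arcs is joined by $\Omega(|\Delta|)$ disjoint paths of $\Pi$ in $\Delta$, and (F1) applies. In this case we peel any tile at the boundary and tidy the results.

By induction all weights are $\OO(p)$. So each step splits $\Delta$ into $\OO(p)$ tidy panels of total perimeter $\OO(p)$. We order these panels by applying (F2) to the planar graph in which two of them are adjacent if they share a boundary edge. The sets of our decomposition are the panels and the unions of prefixes of these orders, where each prefix splits off its last panel. The tidy panels from the start are ordered in the same way, and at the top we split $E(H)$ into $E(\Pi)$ and $\{e_0\}$.

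\emph{Connecting a boundary.} Let $\Delta$ be tidy with at least two tiles. At each position of a face node, the tiles of $\Delta$ define a walk in $\Pi$ between the two neighboring boundary vertices. It avoids all crossings of $\Pi$, so it contains a path of $H$ between these vertices. Every vertex of the path is joined to that position by a radial edge. As there are no shortcuts of length at most two, an interior vertex lies on at most three such paths and a boundary vertex on at most two. The union of the paths is therefore connected, has maximum degree at most six, and contains all boundary vertices of $\Delta$. For a panel with one tile we just take its $\OO(1)$ boundary vertices, without edges.

\emph{Tameness.} For a prefix $R$ inside $\Delta$, \emph{select} $\Delta$ and the $\OO(\sqrt p)$ panels of the prefix that are adjacent to later ones. If $R$ is a panel, select only $R$. All seams of $R$ in $\Pi$ lie on the boundary walks of the selected panels. Let $N$ consist of the vertices on these walks and the endpoints of $e_0$.

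Take the union of the subgraphs just constructed for the selected panels. By planarity there are only $\OO(\sqrt p)$ incidences between the selected panels inside $\Delta$ and the vertices that lie on three or more of them. We delete the $\OO(\sqrt p)$ edges at those vertices, and add the endpoints of $e_0$. The result has bounded degree and $\OO(\sqrt p)$ components.

The edge $e_0$ uses $\OO(1)$ constants, all incident with its endpoints. Every other shared constant contains a seam in $\Pi$. For a corner this is clear, and a shared face is a connected open set that meets tiles from both $R$ and its complement. So there are $\OO(p)$ shared constants. Finally, from a seam in a shared face, follow the boundary walk to its first fixed vertex. That vertex is in $N$ and lies on the face. If there is none, the face contains the entire walk. This happens for $\OO(\sqrt p)$ faces, and for each we add one of its vertices to $N$ and to the subgraph.
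\end{proof}

We denote the laminar family of all sets in this decomposition by $\mathcal R$.

\section{Seams}\label{sec:seams}

In a solution, the edges of a set in $\mathcal R$ can alternate with the other edges arbitrarily often around a vertex of high degree. We show that this can be avoided for all sets at once.

\begin{lemma}\label{lem:seams}
For every connected solution with at most $p$ crossings, there is a solution with the same crossings in which every $R\in\mathcal R$ has $\OO(p)$ seams.
\end{lemma}
\begin{proof}
Among the solutions with these crossings, choose one that minimizes the total number of seams over all sets in $\mathcal R$. Fix $R\in\mathcal R$, and call $R$ and its complement the two \emph{parts}. A \emph{block} is a maximal sequence of consecutive ends from one part around a vertex.

Suppose that we move a block into a seam of $R$ at the same vertex that does not border it. Then $R$ loses two seams. Moreover, no other $R'\in\mathcal R$ gains any. By laminarity we may assume, after complementing $R'$ if necessary, that $R'$ is disjoint from the part of the block or contained in it. Let $a$ be the end from this part next to which the block is placed, and let $a'$ be its new neighbor in the block. In the first case, removing the block does not increase the number of seams of $R'$, and inserting it next to $a$ does not change that number. In the second case, the only possible additional seam is the one between $a$ and $a'$. If it is a seam, then one of $a,a'$ is from $R'$, and that end has lost its former seam with the other part. Hence no sequence of such moves can produce a solution.

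Let $K$ be the subgraph of the radial graph of our solution formed by the seams of $R$. It contains $\beta=\OO(p)$ vertices of the layout, and each of its face nodes has even degree. Call the faces of $K$ \emph{regions}. Each region contains edges from only one part. Euler's formula gives
\begin{equation}\label{eq:euler}
2\sum_{\text{face nodes}}(\text{degree}-2)+\sum_{\text{regions}}(\text{boundary length}-4)\le4\beta .
\end{equation}

\emph{Petals.} A region of boundary length two is a \emph{petal}. It hangs at a single vertex $v$, where it forms one block, and it can be moved to any other angle at $v$ without destroying planarity. Its two seams lie in the same face $f$ of $\Phi$. We claim that there are $\OO(p)$ petals. We may disregard those that contain an end of the probe, and those for which $v$ is a crossing or has only two seams. We check all moves with Lemma~\ref{lem:local}.

Suppose that the petal has a fixed end at $v$, and consider the corner after its last fixed end. If this corner is not shared, then the block following the petal consists of free ends with face value $f$, and the petal can be moved behind that block. So the corner is shared, and there are $\OO(p)$ petals of this kind.

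Suppose that the petal has no fixed end at $v$. If it contains no fixed vertex other than $v$, we can move it into any other seam and adjust its values. So it contains one, which implies that its part uses $f$. No other seam at $v$ lies in $f$, as the petal could be moved there. Therefore $v$ has fixed ends, and the first one after the petal is from the other part. Thus $f$ is shared, and the pair $(v,f)$ determines the petal. The incidences between our $\OO(p)$ vertices and the $\OO(p)$ shared faces form a simple planar graph, so there are $\OO(p)$ such pairs.

\emph{Strips.} A \emph{strip} is a region that is a disc of boundary length four whose two face nodes have degree two in $K$. Its boundary consists of two \emph{flanks}, which run between two \emph{tips}. The tips may be at the same vertex. By~\eqref{eq:euler}, the bound on petals, and the fact that at most $\beta$ regions are not discs, the regions other than strips have total boundary length $\OO(p)$. Hence the strips form $\OO(p)$ chains, in which consecutive strips share a flank and belong to different parts.

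Let $Y,Y'$ be consecutive strips, neither of them first or last in its chain. Exchanging them preserves planarity and amounts to one block move at each tip, so it cannot give a solution. For $\OO(1)$ pairs, one of the strips contains an end of the probe. For $\OO(p)$ pairs, both have fixed ends at the same tip, since then the tip is a crossing or the corner between them is shared. Consider any other pair. The exchange preserves the rotation of the fixed edges.

If the three flanks lay in the same face of $\Phi$, the equations would remain satisfiable. So the flanks of one strip, say $Y$, lie in different faces. Then $Y$ has fixed ends at both tips, and $Y'$ has none. If $Y'$ contained no fixed vertex other than its tips, we could exchange the strips and adjust the values in $Y'$. So it contains one, and the face $f$ of the common flank is shared.

Charge the pair to the maximal run of consecutive flanks in $f$ that contains the common flank. Each run is charged at most twice. Only $\OO(p)$ runs are first or last in their chain. For any other run, the flanks just before and after it lie in other faces and join the same fixed tips. They enclose all of $f$, so $f$ has no further run. Thus $\OO(p)$ runs are charged, there are $\OO(p)$ strips, and $K$ has $\OO(p)$ edges.
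\end{proof}

\section{Using the Panels}\label{sec:dp}

Fix a hypothetical connected solution $\sol$ with at most $p$ crossings that satisfies Lemma~\ref{lem:seams}. We design a dynamic program along $\mathcal R$ that finds a solution of the same cost.

\subsection{Keys}

A \emph{token} is a pair $(g,i)$ with $g\in E(G')$ and $1\le i\le\min(b(g),p)$. Let each crossing of $\sol$ that counts spend one token of each of its owners, with no token spent twice.

Let $e$ be a free edge, not a link, that carries $m\ge1$ strands in $\sol$. Let $U_e$ consist of the endpoints of its owner, the owners of the edges that cross $e$, and their endpoints. Then $|U_e|\le5m$. A \emph{key} is a bit string that specifies a function $h\colon V(G')\cup E(G')\to[5m]$ and a set $P\subseteq[5m]$. It is \emph{good} for $e$ if $h$ is injective on $U_e$ and $P$ is the image of the endpoints of the owner of $e$. A \emph{scheme} consists of a rule for interpreting keys and a coloring of the tokens with $2p$ colors.

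\begin{lemma}\label{lem:keys}
In time $2^{\OO(p)}n^{\OO(1)}$ one can list schemes such that, in one of them, the spent tokens have distinct colors and the edges $e$ as above have good keys of total length $\OO(p)$.
\end{lemma}
\begin{proof}
The token coloring comes from a perfect family. The sets $U_e$ have total size at most $10p$, so a second perfect family contains a function $h_0$ into $[10p]$ that is injective on their union. Fix a prime $q$ with $10p<q\le20p$. Say that $a\in[q-1]$ \emph{serves} $e$ if $x\mapsto(a\,h_0(x)\bmod q)\bmod 50m^2$ is injective on $U_e$.

By averaging, there is a sequence $a_1,\dots,a_t$ with $t=\OO(\log p)$ in which each $a_j$ serves at least half of the edges not served earlier, and all edges are served. We make $h_0$ and this sequence part of the scheme. There are only $2^{\OO(\log^2p)}$ sequences to try.

The key of $e$ consists of $m$, the first index $j$ such that $a_j$ serves $e$, a suitable member of a perfect family from $50m^2$ values to $[5m]$, and the set $P$. This takes $\OO(m+j)$ bits. Both $m$ and $j$ sum to $\OO(p)$ over all edges.
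\end{proof}

The algorithm tries all schemes. In the analysis we fix such a scheme and such keys.

\subsection{Fragments and Traces}

\begin{definition}\label{def:fragment}
A \emph{fragment} for $R\subseteq E(H)$ consists of the following.
\begin{enumerate}
\item A subdivision of the unlocked edges of $R$. Each subdivision vertex is a strand of a crossing, whose other strand is another subdivision vertex or is \emph{missing}.
\item A set of \emph{groups}, each with a key, and a \emph{kind} for every strand, missing or not. A kind is ``fixed'', ``link'', or a group. Strands on fixed edges and on links have the corresponding kind, and all strands on any other edge have one common group as their kind. No crossing has two fixed strands.
\item Colors for the groups. Let $\gamma$ be a group with key $(h,P)$. If the strands of an edge have kind $\gamma$, then $h$ maps the endpoints of its owner onto $P$. If a strand on an edge with owner $g$ crosses a strand of kind $\gamma$, then $h$ maps no endpoint of $g$ into $P$, and the former strand \emph{contributes} the color $h(g)$ to $\gamma$. No color is contributed to a group twice.
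\item For each edge with an owner, a selection of colors of that owner's tokens, one for each of its strands whose partner is not of kind ``link''. No token color is selected twice.
\item A gluing of the tiles of the subdivided edges, which pairs some left sides with right sides at the same vertex or crossing. At each vertex, the gluing arranges the ends into linear \emph{blocks} or into one cycle. A cycle must contain all ends that $H$ has at the vertex (four ends at a crossing) and obey the probe. Each component of the glued surface has genus zero.
\item Values for the variables that satisfy (E2), (E3), and (E1) at glued sides. Each value is a constant used by $R$ or one of infinitely many \emph{blanks}.
\end{enumerate}
\end{definition}

The sides that are not glued are \emph{ports}. A fragment for $E(H)$ with one component and no ports is a connected layout, by Lemma~\ref{lem:local}. Items 3 and 4 make it a solution, and its cost is half the number of selected token colors.

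The solution $\sol$ induces a fragment $\sol|R$. Its groups are the free non-link edges involved in crossings on $R$. It glues all angles between two ends from $R$, and it replaces the constants not used by $R$ by distinct blanks. Its ports correspond to the seams of $R$.

The \emph{trace} of a fragment records:
\begin{itemize}
\item the components of the surface and the cyclic sequences of ports along their boundaries;
\item for each port, whether it is a left or right side, and its vertex or crossing;
\item for each crossing with ports, the kinds of its strands and which of them are missing;
\item the groups with their keys and contributed colors, and the set of selected token colors;
\item which variables of ports have equal values, and for each such value whether it is a blank, an unshared constant, or a shared constant;
\item the blocks that contain ends of the probe, and the order of these ends within a block.
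\end{itemize}
Vertices of $H$ and shared constants appear by name. Ports, crossings, groups and all other values are anonymous, so an isomorphism of traces may rename them.

Let $R\in\mathcal R$ split into $R_1$ and $R_2$. The \emph{blueprint} of $R$ consists of the traces of $\sol|R_1$ and $\sol|R_2$ and of the way they fit together in $\sol$. It says which ports are glued, which crossings and groups coincide, and which variables of ports have equal values in $\sol$. It names each such value that is shared for $R_1$ or $R_2$. For each other value it says which of $R_1,R_2$ uses it, if any.

\begin{lemma}\label{lem:glue}
Any two fragments whose traces are isomorphic to those of $\sol|R_1$ and $\sol|R_2$ can be combined, following the blueprint, into a fragment whose trace is isomorphic to that of $\sol|R$.
\end{lemma}
\begin{proof}
Identify crossings and groups and glue ports as the blueprint says. Replace each blank on a port, throughout its fragment, by the value it stands for. This is a named constant, an unshared constant on a port of the other fragment, or a blank common to both fragments. Such replacements preserve all equations, and afterwards (E1) holds at the newly glued sides. Values that the blueprint distinguishes stay distinct, because a constant used by both $R_1$ and $R_2$ is named.

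The color sets being united are the same as in $\sol$, so they are disjoint. The traces determine the new blocks and cycles at each vertex and the position of the probe in them. They also determine the components, the boundaries and the Euler characteristics of the new surface. All of these are therefore as in $\sol|R$. This gives both Definition~\ref{def:fragment} and the claimed trace.
\end{proof}

\subsection{Short Descriptions}

\begin{lemma}\label{lem:encode}
For each $R\in\mathcal R$ with at least two edges, the blueprint of $R$ can be decoded from a string of $\OO(p)$ bits. If $R$ is a single edge, the same holds for the fragment $\sol|R$. The decoder knows $H$, the output of Lemma~\ref{lem:panels} and the scheme, and runs in time $2^{\OO(p)}n^{\OO(1)}$.
\end{lemma}
\begin{proof}
Let $N$ and $T_0$ be the unions of the vertex sets and of the subgraphs that witness the tameness of $R_1$ and $R_2$. Extend a spanning forest of $\Phi$ to one of $\Phi\cup T_0$, and let $T$ be its smallest subforest that contains $N$ and retains all connections between vertices of $N$. The decoder can compute $T$. This forest has $\OO(\sqrt p)$ components, $\OO(p)$ leaves, and $\OO(1)$ free edges at each vertex. No cycle of $\Phi\cup T$ contains a free edge.

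\emph{The picture.} We draw the following on top of $\sol$:
\begin{itemize}
\item the seams of $R_1$ and $R_2$, as radial edges;
\item the forest $T$ and all crossed free edges;
\item for each constant shared for $R_1$ or $R_2$, a short \emph{stub} that points from a vertex of $N$ into this corner or face. The corner in which each stub starts is chosen independently of $\sol$.
\end{itemize}
Suppress all vertices of degree two, except those in $N$, the crossings, and the endpoints of crossed free edges. By Lemma~\ref{lem:seams} the result is a plane graph of size $\OO(p)$.

Call the seams, the stubs, and the segments of crossed free edges \emph{objects}. Each object lies in one face of $\Phi$. Each face of $\Phi$ stays connected when the uncrossed free edges of $T$ are removed from it, since these edges lie on no cycle of $\Phi\cup T$. We can therefore join all objects in the same face by \emph{connectors} that cross nothing in the picture. To do so, repeatedly add a minimal curve in the face, avoiding all vertices and these edges of $T$, between two classes of objects that are not yet joined. Earlier connectors count as part of their class. This takes $\OO(p)$ curves.

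We encode the picture by (F3). With $\OO(1)$ more bits per edge and end, we record what each element represents, whether it is fixed or a link, and how ends pair up into strands. We also record which of $R_1$, $R_2$ and $E(H)\setminus R$ contains each strand and lies on each side of each seam. The regions between the seams now give the components and boundaries of both fragments, and their gluing.

\emph{Names of vertices.} For each component of $T$, we locate one vertex of $N$ in the picture. This takes $\OO(\sqrt p\log p)$ bits. At each unsuppressed vertex of $T$, we specify which drawn end is which end of $T$. The fixed ends appear in a known cyclic order and there are only $\OO(1)$ free ends. So this takes $\OO(1+\log d)$ bits at a vertex of degree $d$, and $\OO(p)$ bits in total. By walking along $T$, the decoder recovers the names of all vertices in $N$.

\emph{Values.} The stubs at a vertex appear in a known cyclic order, so one offset per vertex names them all. Two seams have the same face value exactly if connectors join them, and a shared face is recognized by its stub. The seams and stubs in one corner are consecutive around their vertex, so one bit per end identifies the corner values. Two more bits per object say whether $R_1$ or $R_2$ uses its face value, and likewise for corner values.

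\emph{Groups.} The groups and their crossings are visible as paths in the picture. For each group we append its key and the colors contributed by $R_1$ and by $R_2$, which are two subsets of $[5m]$. By Lemma~\ref{lem:keys} this takes $\OO(p)$ bits in total. So do the two sets of token colors and the information on the probe.

If $R=\{e\}$, use $R_1=R$ and $R_2=\emptyset$ and add $e$ to the picture, with its segments as objects if it is free. The description then determines the subdivision, kinds, gluing and values of $\sol|R$, up to renaming blanks.
\end{proof}

\begin{proposition}\label{prop:solver}
Given $H$, at most one probe, and a reference with at most $p$ crossings and treewidth at most $p$, the following can be done in time $2^{\OO(p)}n^{\OO(1)}$. If there are connected solutions with at most $p$ crossings, find a solution that costs no more than any of them.
\end{proposition}
\begin{proof}
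For each scheme, we compute a table of $2^{\OO(p)}$ fragments for every $R\in\mathcal R$, from the leaves upwards. We decode all strings of the length given by Lemma~\ref{lem:encode}. For a single edge we keep the results that are fragments. Otherwise we search, for each decoded blueprint, the tables of $R_1$ and $R_2$ for fragments with the required traces. Traces have size $\OO(p)$, so the isomorphism tests fit in the time bound. If both searches succeed, we combine one pair and keep the result if it is a fragment.

For the right scheme, Lemmas~\ref{lem:glue} and~\ref{lem:encode} show by induction that the table of each $R$ contains a fragment with the trace of $\sol|R$. For $R=E(H)$ this is a solution with the cost of $\sol$. We return the cheapest solution found in a table of $E(H)$.
\end{proof}

\section{Rings}\label{sec:rings}

It remains to reduce the treewidth. In this section $H$ is connected and has no links, the old edges are unrestricted, and the reference $\Pi$ has at most $\ell$ crossings, where $\ell\ge1$. We assume that $\Pi$ contains a fixed vertex $r$, and we regard a face at $r$ as the outer face.

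\begin{definition}
A \emph{ring} is a triple $A=(M_1,M_2,M_3)$ of disjoint nested cycles of $\Pi$, with $M_1$ outermost, such that
\begin{itemize}
\item the closed annulus between $M_1$ and $M_3$ contains three disjoint $M_1$--$M_3$ paths and no crossing; and
\item the closed disc of $M_1$ contains neither $r$ nor an endpoint of $e_0$.
\end{itemize}
\end{definition}

Each edge of $H$ that is not in the annulus is \emph{inner} or \emph{outer}, where $e_0$ is outer. A layout \emph{respects} $A$ if no edge of the annulus is crossed. We direct the three cycles counterclockwise in $\Pi$.

\begin{observation}\label{obs:sign}
In a layout that respects $A$, the cycle $M_2$ separates $M_1$ from $M_3$. Moreover, $M_3$ lies to the left of $M_2$ if and only if it lies to the left of $M_1$.
\end{observation}
\begin{proof}
Shorten the three paths so that only their ends lie on $M_1\cup M_3$. Both in $\Pi$ and in the layout, they cut the annulus between $M_1$ and $M_3$ into three sectors. A subpath of $M_2$ that joins two of the paths and otherwise avoids all three lies in the sector between those two. So in the layout, as in $\Pi$, the cycle $M_2$ winds once around the annulus in the direction of $M_1$.
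\end{proof}

In particular, inner edges do not cross outer edges. The \emph{sign} of $A$ in the layout says whether $M_3$ lies to the left or to the right of $M_2$. We show that the sign is all that the two sides of a ring have to agree on.

Let $J(A)$ consist of the annulus, the inner edges, and all components of $\Phi-e_0$ that meet them. We add $e_0$ if it is fixed and both its endpoints lie in these components. All edges of $J(A)$ other than the inner ones are locked. If $M_1$ has no fixed vertex, we fix one of its vertices at its position in $\Pi$. In either case, let $z$ be a vertex of $M_1$ that is fixed in $J(A)$.

\begin{lemma}\label{lem:swap}
Let $H'$ be $H$, or a connected graph obtained from $H$ by deleting one free inner edge. Let $\sol$ be a solution for $H'$ that respects $A$.
\begin{enumerate}
\item[(a)] $\sol$ restricts to a solution for $J(A)\cap H'$ whose crossings are the inner crossings of $\sol$.
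\item[(b)] If $\sol'$ is a solution for $J(A)$ with the same sign as $\sol$, then $H$ has a solution whose crossings are the outer crossings of $\sol$ and the crossings of $\sol'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The outer edges of $J(A)$ are fixed, so they do not cross each other. It remains to check the position of $z$ if we fixed it ourselves. In that case the rest of the fixed part of $J(A)$ lies strictly inside $M_1$ in $\Pi$, so $z$ and $r$ lie in the same face of it. This also holds in $\sol$, where a path of outer edges and edges of $M_1$ joins $r$ to $z$ without meeting that part.

(b) Let $B$ be the bridge of $M_2$ that contains $M_1$, that is, the component of $H-V(M_2)$ containing $M_1$ together with its edges to $M_2$. It contains all outer edges, and its set $X$ of attachments has at least three vertices. The bridge containing $M_3$ and the inner edges also has at least three attachments. Put aside the \emph{pendant} bridges, whose only attachment is one vertex of $X$. They lie in the annulus, so they are uncrossed.

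In $\sol$, the bridge $B$ crosses no other bridge. Each remaining bridge on the same side of $M_2$ lies in a face of $M_2\cup B$ that contains a subpath of $M_2$ between consecutive vertices of $X$ in its boundary. Following $B$ closely through these faces gives a simple closed curve through $X$ that separates $B$ from everything else. The same construction works in $\sol'$. As the signs agree, the two curves visit $X$ in the same cyclic order. So we can glue the side of $\sol$ that contains $B$, the \emph{outside}, to the other side of $\sol'$, the \emph{inside}.

We check that $\Phi$ is embedded correctly. At a vertex of $X$, the fixed ends of either side form an interval of the prescribed rotation in both $\sol$ and $\sol'$, so the glued rotation is right. Let $Q$ be a cycle of $\Phi$, and let $w\notin Q$ be a fixed vertex or a vertex of $X$. If $Q$ has an inside edge, then $Q\subseteq J(A)$.
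\begin{itemize}
\item Let $w$ be outside or in $X$. If $Q$ has an outside edge, the outside alone determines on which side of $Q$ the vertex $w$ lies, so this is as in $\sol$. Otherwise $w$ lies on the same side as $z$. By (a) that side is the same in $\sol'$ and $\sol$, so again $w$ lies as in $\sol$.
\item Let $w$ be strictly inside. If $Q$ has an inside edge, then $w$ lies as in $\sol'$. Otherwise the whole inside lies on one side of $Q$, the same as in $\sol$.
\end{itemize}

In $\sol$, the pendant bridges at a vertex $x\in X$ can be shrunk into a small neighborhood of $x$. We copy them into the same corners at $x$ in the new embedding. If $x$ has no fixed edges there, the first item shows that it still lies in the same face. The result is a layout of $H$. It is a solution, because every free edge takes all its crossings from only one of $\sol$ and $\sol'$, and the old edges are unrestricted.
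\end{proof}

Call a ring \emph{narrow} if the part of $\Pi$ in the closed disc of $M_1$ has treewidth $\OO(\ell)$, and any two vertices of $M_1$ are joined by a radial path of length $\OO(\ell)$ in this disc.

\begin{lemma}\label{lem:narrow}
Given a narrow ring $A$ and a sign, one can find in time $2^{\OO(\ell)}n^{\OO(1)}$ a cheapest solution for $J(A)$ with this sign, or decide that none has cost at most $\ell$.
\end{lemma}
\begin{proof}
The restriction of $\Pi$ is a reference for $J(A)$. Using Observation~\ref{obs:contract}, contract edges of this reference until no two vertices strictly outside $M_1$ are adjacent in it. Suppose that it then contains a wall whose size is a large multiple of $\ell$. Take two large subwalls whose radial distance exceeds that of any two vertices of $M_1$. One of them avoids $M_1$ and hence lies inside $M_1$, contradicting narrowness. So the treewidth is $\OO(\ell)$ by (F1).

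The sign is enforced by a probe that consists of two ends of $M_2$ and one end of the bridge containing $M_1$. Now apply Proposition~\ref{prop:solver}.
\end{proof}

\begin{lemma}\label{lem:reduce}
In time $2^{\OO(\ell)}n^{\OO(1)}$ one can conclude that $\Pi$ has treewidth $\OO(\ell)$, or compute a graph $H^*$ with fewer edges, together with a reference, that again satisfies the assumptions of this section. If $H$ has a solution of cost at most $\ell$, then so does $H^*$, and the crossings of every solution for $H^*$ are those of a solution for $H$.
\end{lemma}
\begin{proof}
Let $s=C\ell$ for a large constant $C$. The \emph{disc} of a wall is the disc that is bounded by its outer cycle and contains the wall.

\emph{An innermost wall.} Unless the treewidth is $\OO(s)$, (F1) gives a wall that contains four $6s\times6s$ subwalls with disjoint discs. Let $W$ be one whose disc avoids $r$ and the endpoints of $e_0$. As long as (F1) finds another such wall in the open disc of $W$, we replace $W$ by one of its four subwalls whose disc lies in that of $W$. In the end, the part of $\Pi$ in the open disc of $W$ has treewidth $w=\OO(s)$.

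Let $W_0$ be the central $s\times s$ subwall of $W$. By (F1), its disc does not contain $w+2$ disjoint paths in both directions. By Menger's theorem it therefore contains a radial path $\gamma$ with at most $w+1$ vertices that meets all rows or all columns of $W_0$. These extend to $s$ disjoint paths from $\gamma$ to the outer cycle of $W$.

\emph{Narrow rings.} Let $C_1$ be the innermost cycle that encloses $\gamma$ and is disjoint from it. It bounds the union of the faces at the vertices of $\gamma$ and of everything that these faces enclose. Define $C_{j+1}$ from $C_j$ in the same way, up to $C_{2s}$. Each step passes at most one layer of $W$, so all these cycles lie in the open disc of $W$. Each vertex of $C_{j+1}$ shares a face with a vertex of $C_j$.

Divide $C_{s+1},\dots,C_{2s}$ into consecutive triples. At most $\ell$ of their annuli contain a crossing of $\Pi$, so we find $2\ell+1$ narrow rings with disjoint annuli. For each of them and each sign, we apply Lemma~\ref{lem:narrow} and \emph{mark} the edges crossed in the solution found, if any. This marks at most $4\ell(2\ell+1)$ edges.

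\emph{Locking a small wall.} The cycles $C_1,\dots,C_s$ and the $s$ paths show that the part of $\Pi$ in the disc of $C_s$ has treewidth at least $s-1$. By (F1) it contains $\Omega(s^2)$ walls of any given constant size, with disjoint discs inside $C_s$. If $C$ is large enough, the disc of one of these walls, $W'$, contains no marked edge and no crossing of $\Pi$. We lock all edges in this disc.

This is safe. A solution of cost at most $\ell$ crosses at most $2\ell$ edges, so it respects one of our rings. By Lemma~\ref{lem:swap}, we can replace its inner crossings by those computed for this ring and sign without increasing the cost. The new solution crosses none of the newly locked edges.

\emph{Removing an edge.} Choose five branch vertices $x_1,\dots,x_5$ of $W'$ that are far from each other and from the outer cycle $Z$ of $W'$. Grow four cycles around each $x_i$ as above. The last three form a narrow ring $A_i$, and the discs of these rings are disjoint. By Lemma~\ref{lem:narrow} we compute the set $\Sigma_i$ of signs for which $J(A_i)$ has a solution. Two of the five sets coincide, say $\Sigma_1=\Sigma_2$. Let $xy$ be an edge of $W'$ with $x=x_1$. All edges at $x$ and $y$ are inner for $A_1$.
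\begin{enumerate}
\item Suppose that some free edge $e$ at $x$ or $y$ is not a cut edge. Put $H^*=H-e$, and consider a solution for $H^*$. The innermost cycles of $A_1$ and $A_2$ are connected in $H^*-V(Z)$, so they lie on the same side of $Z$. Observation~\ref{obs:sign}, with $Z$ in place of $M_1$, shows that $A_1$ and $A_2$ have the same sign. By Lemma~\ref{lem:swap}(a), applied to $H^*$ and $A_2$, this sign is in $\Sigma_2=\Sigma_1$. Lemma~\ref{lem:swap}(b) for $A_1$ now gives a solution for $H$. It has the same crossings, since all of $J(A_1)$ is locked.
\item Otherwise $xy$ is fixed, as it lies on a cycle. If there is a free cut edge at $x$ or $y$, delete it together with the locked subgraph that hangs on it. In a solution for $H$, which exists by assumption, the deleted part can be shrunk into one corner at $x$ or $y$. It can be copied into that corner of any solution for $H^*$.
\item Otherwise all edges at $x$ and $y$ are fixed, and we contract $xy$ by Observation~\ref{obs:contract}.
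\end{enumerate}
In each case solutions for the locked graph give solutions for $H^*$, and the same operation turns $\Pi$ into a reference for $H^*$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
On connected instances with unrestricted old edges, \textsc{Budgeted Simple Extension} can be solved deterministically in time $2^{\OO(\ell)}n^{\OO(1)}$. For yes-instances, an extension is found within the same time.
\end{theorem}
\begin{proof}
For $\ell=0$ use (F5). Otherwise let $H$ be the partially drawn graph of the input, and let $r$ be a fixed vertex. If there is none, we may fix any one vertex. Order the edges, starting at $r$, so that the first $i$ of them form a connected subgraph $H_i$ for every $i$. Its fixed part is $\Phi\cap H_i$. We compute a solution of cost at most $\ell$ for each $H_i$ in turn. In a yes-instance these solutions all exist, and the case $i=1$ is trivial.

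The solution for $H_{i-1}$ is a reference for $H_i$. Apply Lemma~\ref{lem:reduce} until the treewidth is $\OO(\ell)$, and then Proposition~\ref{prop:solver} with $p=\OO(\ell)$. If $H_i$ has a solution of cost at most $\ell$, this yields the crossings of one, and (F5) finds a layout of $H_i$ with these crossings. If any step fails, we reject.
\end{proof}

\section{Adding Few Edges}\label{sec:few}

Proposition~\ref{prop:solver} needs neither a connected graph $H$ nor unrestricted old edges. If $k$ is a parameter as well, the treewidth can also be reduced without these assumptions.

\begin{theorem}\label{thm:few}
\textsc{Budgeted Simple Extension} can be solved deterministically in time $2^{\OO(k+\ell)}n^{\OO(1)}$.
\end{theorem}
\begin{proof}
We compute a cheapest solution whenever its cost is at most $\ell$. Isolated free vertices can be ignored.

Let $K$ be a component of $H$ without free edges. Suppose that, for each other component, all its fixed vertices lie in a single face of $K$. Then we delete $K$ and treat the contents of each face of $K$ as a separate instance, placing components without fixed vertices anywhere. A solution for such an instance can be squeezed into its face by a homeomorphism that keeps its fixed part in place. So the optimal costs add up.

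When this rule no longer applies, every component without free edges must be crossed, and we reject if there are more than $\ell$ of them. Thus $\Phi$ has at most $2k+\ell$ components.

Let $H_i$ consist of $\Phi$ and the first $i$ added edges, with isolated vertices omitted. It has at most $t=3k+\ell$ components. Suppose that we have a solution for $H_{i-1}$ of cost at most $\ell$, which is trivial for $i=1$. Add $t$ links to $H_i$, each with two new free endpoints. Every layout can be made connected by letting the links touch suitable edges. This creates at most $2t$ crossings and does not change the cost. So we obtain a reference $\Pi$ with at most $p=\ell+2t$ crossings. If the optimum for $H_i$ is at most $\ell$, we also obtain a cheapest solution $\sol$ that is connected and has at most $p$ crossings.

Let $X$ consist of the crossings of $\Pi$ and the endpoints of all free edges, so that $|X|=\OO(p)$. Partition the edges of $\Pi-X$ into $p+1$ classes by (F4). All these edges are fixed, so some class contains no edge crossed in $\sol$. For each class in turn, we lock its edges and contract them, except for loops, by Observation~\ref{obs:contract}. The contracted reference has treewidth $\OO(p)+|X|=\OO(p)$, and we apply Proposition~\ref{prop:solver}. We take the cheapest result, undo the contractions and delete the links. This gives a cheapest solution for $H_i$. If no result has cost at most $\ell$, we reject.
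\end{proof}

\section{Conclusion}

Extending a connected simple drawing with at most $\ell$ new crossings takes time $2^{\OO(\ell)}n^{\OO(1)}$, whether one edge or an arbitrary graph is attached to it. We have not proved the common generalization of our two theorems, namely this running time for all instances. The only obstacle is the treewidth reduction of Section~\ref{sec:rings}. A budget on an old edge couples the two sides of a ring, and a separate component of $H$ may be drawn on either side of it. We have also made no attempt to optimize the polynomial factor, and it would be interesting to know whether it can be made linear.

\end{document}
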